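\documentclass[12pt,leqno]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}{Definition}[section]
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\C}{\mathbb C}
\newcommand{\ep}{\epsilon}
\newcommand{\Om}{\Omega}
\newcommand{\La}{\Lambda}

\begin{document}
\title{The Catlin multitype and models under CR homeomorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kol\'a\v r proved that the model of a smooth hypersurface of finite Catlin multitype is a biholomorphic invariant. We show that the multitype and the model are invariant under bi-H\"older CR homeomorphisms of any positive exponent. For pseudoconvex hypersurfaces, and for rigid ones, they are invariant under all CR homeomorphisms. No finiteness or nondegeneracy condition is imposed. The maps need not be smooth, and the hypersurfaces need not be biholomorphic.
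\end{abstract}
\maketitle

\section{Introduction}

This paper concerns the Catlin multitype of a smooth real hypersurface in $\C^{n+1}$ and the associated polynomial model. Both are defined by Taylor expansions. We show that they are nevertheless preserved by CR maps which need not be differentiable.

In $\C^2$, a hypersurface of finite type $k$ is approximated by a model $\Im w=P(z,\bar z)$ with $P$ homogeneous of degree $k$. A biholomorphism acts on $P$ only through its linear part. In higher dimensions the number $k$ is replaced by Catlin's multitype \cite{C} (see \cite{Sh} for a recent account), and nonlinear changes of coordinates enter. Equivalence of models was studied for pseudoconvex models of finite type in \cite{CP}, \cite{N}. Kol\'a\v r \cite[Theorems 4.1 and 4.2]{Ko} treated all smooth hypersurfaces of finite multitype. He proved that biholomorphisms between multitype coordinates are superhomogeneous. He deduced that any two models are equivalent by a weighted homogeneous polynomial map. The Chern--Moser theory of \cite{KMZ} builds on this result.

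By a \emph{CR homeomorphism} $f:(M,p)\to(M',p')$ we mean a germ of a homeomorphism such that $f$ and $f^{-1}$ are CR in the sense of distributions. Such a map is smooth if the hypersurfaces have finite D'Angelo type and are pseudoconvex \cite{BC} or real analytic \cite{DP}. Kol\'a\v r's theorem then applies to its Taylor expansion. Finite multitype gives no such regularity, and $M$ and $M'$ may even fail to be biholomorphic.

Our main result, Theorem \ref{main}, states that \emph{$(M,p)$ and $(M',p')$ have the same multitype, and models equivalent by a weighted homogeneous polynomial map, under any one of the following hypotheses:}
\begin{itemize}
\item[(H)] $f$ and $f^{-1}$ are H\"older continuous, with some exponent $\alpha>0$;
\item[(R)] $M$ and $M'$ are rigid, that is, of the form $\Im w=\Psi(z,\bar z)$ in suitable holomorphic coordinates;
\item[(P)] $M$ is pseudoconvex.
\end{itemize}
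The multitype may have infinite entries. Case (H) contains Kol\'a\v r's equivalence theorem. In cases (R) and (P) the map is merely continuous. We do not know whether the conclusion holds when all three hypotheses fail.

The proof uses Pinchuk's scaling method. The rescaled maps can diverge, so we prove convergence of the rescaled defining functions instead. Each model then lies in the closure of the orbit of the other. The algebraic part adapts the maximal contact argument for uniqueness of weighted centers, as in \cite{ATW}. The analytic part uses the idea behind Lempert's stationary discs \cite{L}, together with a quantitative form of the harmonic winding of the normal along complex curves in a pseudoconvex boundary \cite{BF}.

Section 2 defines models for arbitrary multitype, and Section 3 gives a normalization which is stable under limits. In Section 4 we extend $f$ to polynomial hulls, and in Section 5 we compare the two defining functions. The main theorem is proved in Section 6. Section 7 contains two examples.

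\section{Hypersurfaces of arbitrary multitype}

Let $M\subset\C^{n+1}$ be a $C^\infty$ hypersurface through $p=0$, and let $\hat\rho(Z,\bar Z)$ be the Taylor series of a defining function. Taking $w=2i\hat\rho(Z,0)$ as the last formal coordinate, we get
\begin{equation}\label{formal}
\hat\rho=\Im w-Q(z,w,\bar z,\bar w),\qquad q(z,\bar z):=Q(z,0,\bar z,0),
\end{equation}
where $Q$ has no pluriharmonic terms. Thus $q$ is the restriction of $-\hat\rho$ to the formal Segre variety $\hat\rho(Z,0)=0$. It is determined by $(M,p)$ up to a formal change of $z$ and a real invertible factor. It is nonzero exactly when $p$ has finite Bloom--Graham type. Formal maps will always fix the origin, and convergence of series is coefficientwise.

A \emph{weight} is a real $n$-tuple $\lambda_1\ge\dots\ge\lambda_n\ge0$. It gives $z_j$ and $\bar z_j$ the degree $\lambda_j$. The \emph{order} of a series is the least weighted degree of its terms. Weights are compared lexicographically.

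\begin{definition}
The multitype weight $\mu$ is the least weight for which $q$ has order at least one in some formal coordinates, called multitype coordinates. The multitype is $(1/\mu_1,\dots,1/\mu_n)$. Let $\mu_1,\dots,\mu_\nu$ be the nonzero entries. In multitype coordinates, the model polynomial $P$ is the part of $q|_{z_{\nu+1}=\dots=z_n=0}$ of weighted degree one. The model is $\{\Im w=P\}$.
\end{definition}

For $q=0$ this gives $\mu=0$ and $P=0$. Otherwise Section 3 shows that the least weight exists. The construction there also shows that each $\mu_k\neq0$ satisfies Catlin's condition: $\sum_{j\le k}c_j\mu_j=1$ with integers $c_j\ge0$, $c_k>0$.

The definition agrees with that of \cite{Ko}. Indeed, $q$ has order at least one for every distinguished weight. Conversely, replace the zero entries of $\mu$ by $1/N$, with $N$ a large integer, and give $w$ degree one. The terms of $Q$ containing $w$ or $\bar w$ have degree greater than one. Hence truncating the formal coordinates shows that this weight is distinguished. For $\nu=n$ we recover the models of \cite{Ko}.

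Let $\mathcal H$ be the group of transformations
$$z_j^*=H_j(z_1,\dots,z_\nu)\quad(j\le\nu),\qquad z_j^*=z_j\quad (j>\nu),\qquad w^*=cw,$$
where $c\in\mathbb R\setminus\{0\}$, $H_j$ is a weighted homogeneous polynomial of degree $\mu_j$, and $dH(0)$ is invertible. This is a real algebraic group. It acts on the real polynomials in $z_1,\dots,z_\nu$ and their conjugates of weighted degree one without pluriharmonic terms.

\section{A normalization stable under limits}

Let $\mu\ne0$ be a weight with distinct nonzero entries $a_1>\dots>a_\ell$, and put $a_{\ell+1}=0$. Let $I_l=\{j:\mu_j=a_l\}$ be the $l$-th block. We write $z_{(l)}$ for its variables, and $z_{>l}$ for all later variables. Let $\La_l$ be the weight with entries $\max(\mu_j,a_l)$, so that $\La_{\ell+1}=\mu$.

Suppose that for each $l\le\ell$ and $j\in I_l$ we are given an operator $D_j=\partial^{\alpha^j}\bar\partial^{\beta^j}$ of weighted order $1-a_l$, involving only the first $l$ blocks. For a series $R(z,\bar z)$ put $h_j(z)=(D_jR)(z,0)$. The following is a variant of the normalization in \cite[Section 3]{Ko}.

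\begin{definition}
The series $R$ is $l$-normal if, for every $i\le l$,
\begin{itemize}
\item[(i)] the matrix $(\partial h_j/\partial z_k(0))_{j,k\in I_i}$ is invertible;
\item[(ii)] the $h_j$, $j\in I_i$, are constant on $\{z_{(1)}=\dots=z_{(i)}=0\}$.
\end{itemize}
\end{definition}

\begin{lemma}\label{pert}
If $R$ is $l$-normal and $R_k\to R$, there are formal maps $\phi_k\to\mathrm{id}$ such that $R_k\circ\phi_k$ is $l$-normal for large $k$.
\end{lemma}

\begin{proof}
Consider an $(i-1)$-normal series which satisfies (i) for the block $I_i$. Solve $h_j(0,z_{(i)},z_{>i})=h_j(0)$, $j\in I_i$, in the form $z_{(i)}=\varphi(z_{>i})$, and substitute
\begin{equation}\label{sub}
z_{(i)}\mapsto z_{(i)}+\varphi(z_{>i}).
\end{equation}
This commutes with the $D_j$ of the first $i$ blocks, so the new series is $i$-normal. The series $\varphi$ depends continuously on the data, and it vanishes for $R$. Apply this to $R_k$ for $i=1,\dots,l$.
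\end{proof}

\begin{lemma}\label{exist}
If $q\ne0$, there are formal coordinates, a weight $\mu$ and operators $D_j$ for which $q$ is $\ell$-normal and has order at least one.
\end{lemma}

\begin{proof}
We construct the blocks by induction. Suppose that $q$ is $(l-1)$-normal, has $\La_{l-1}$-order one, and that its part of degree one involves only the first $l-1$ blocks. (Nothing is assumed for $l=1$.) Let $a_l\ge0$ be the least common weight of the remaining variables for which $q$ has order at least one. Stop if $a_l=0$ or if no variables remain.

Otherwise the new part $\tilde P$ of degree one involves some remaining variable, and so $a_l<a_{l-1}$. Change the remaining variables linearly so that $\tilde P$ involves as few of them as possible, and call these $z_{(l)}$. For $D$ of weighted order $1-a_l$, the functions $(D\tilde P)(z,0)$ are linear forms in $z_{(l)}$. A common zero $c\ne0$ of these forms would give $\sum c_j\partial\tilde P/\partial z_j=0$, contrary to the choice of $z_{(l)}$. Hence we can choose $D_j$, $j\in I_l$, satisfying (i).

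The differentials $dh_j(0)$ do not involve $z_{>l}$, so $\varphi$ in (\ref{sub}) has no linear part. This substitution therefore preserves $\tilde P$ and the $\La_l$-order, and it makes $q$ $l$-normal.
\end{proof}

\begin{lemma}\label{rigid}
Let $R$ be $l$-normal, $0\le l\le\ell$. Suppose that $R$ has order at least one in some coordinates $y$ with a weight $\lambda\le\mu$. Then for $j\in I_1\cup\dots\cup I_l$ we have $\lambda_j=\mu_j$, and $z_j$ has $(y,\lambda)$-order at least $\mu_j$. Moreover, $R$ has $\La_{l+1}$-order at least one in the coordinates $z$.
\end{lemma}

\begin{proof}
Any coordinates $\tilde y$, with $\tilde y_j$ of order at least $\lambda_j$, define the same order as $y$. Indeed, the automorphism $y\mapsto\tilde y$ maps each ideal $\{\text{order}\ge a\}$ into itself, hence onto itself, since the ring is Noetherian.

Assume by induction that $\lambda_j=\mu_j$ and $y_j=z_j$ in the first $l-1$ blocks. The other $\lambda_j$ are at most $a_l$. Thus, for $j$ in the first $l$ blocks, $\partial/\partial z_j$ lowers the order by at most $\mu_j$. It follows that $h_j$, $j\in I_l$, has order at least $a_l$. In particular $h_j(0)=0$.

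By (i) and (ii), the variables $z_{(l)}$ lie in the ideal generated by these $h_j$ and the earlier blocks. So they also have order at least $a_l$. The differentials of the variables in the first $l$ blocks are independent, and lie in the span of the $dy_j$ with $\lambda_j\ge a_l$. Hence $\lambda_j=a_l$ on $I_l$. After permuting the $y_j$ of weight $a_l$, we may take $y_j=z_j$ on $I_l$. This completes the induction.

Finally, the remaining $\lambda_j$ are at most $a_{l+1}$. Raise them to $a_{l+1}$ and apply the first paragraph with $\tilde y=z$.
\end{proof}

Consequently the weight in Lemma \ref{exist} is the multitype weight. Also, in any other multitype coordinates $y$, each $z_j$ has order at least $\mu_j$. Taking the parts of degree $\mu_j$ and setting $y_{\nu+1}=\dots=y_n=0$, we see that all model polynomials of $(M,p)$ lie in one orbit $\mathcal HP$. For finite multitype this is Kol\'a\v r's theorem. In the coordinates of Lemma \ref{exist}, $P$ is itself $\ell$-normal, so a model is its own model.

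We call $R$ a \emph{limit of $q$} if $c_k\,q\circ\phi_k\to R$ for some real $c_k\neq0$ and some formal maps $\phi_k$.

\begin{lemma}\label{limit}
Let $q$ have multitype weight $\lambda\le\mu$ and model polynomial $P$. Let $R$ be a limit of $q$ which is $l$-normal with respect to $\mu$. Then $R$ has $\La_{l+1}$-order at least one. If $l=\ell$, then $\lambda=\mu$, and the model polynomial of $R$ lies in the closure of $\mathcal HP$.
\end{lemma}

\begin{proof}
After a small perturbation the $\phi_k$ are invertible. By Lemma \ref{pert} we may assume that $R_k=c_kq\circ\phi_k$ is $l$-normal. Apply Lemma \ref{rigid} to $R_k$ and let $k\to\infty$. If $l=\ell$, that lemma gives $\lambda=\mu$ and shows that $z$ are multitype coordinates for $R_k$. The model polynomials of the $R_k$ lie in $\mathcal HP$ and converge to that of $R$.
\end{proof}

\section{Extension of CR homeomorphisms}

In this section and the next, $f:(M,0)\to(M',0)$ is a CR homeomorphism satisfying (H), (R) or (P), and one of $q,q'$ is nonzero. Primes refer to $M'$. We use holomorphic coordinates $(z,w=u+iv)$ in which $M$ is defined by
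$$\rho=v-\Psi(z,\bar z,u),\qquad \Psi(0)=0,\quad d\Psi(0)=0,$$
with $\Psi$ independent of $u$ in case (R). Put $\Om=\{\rho>0\}$ and $e=(0,1)$. Define $\theta$ by $\tan\theta=-\Psi_u$ and $\theta(0)=0$. Then $\rho(Z+ite)=\rho(Z)+t$ for real $t$, and
\begin{equation}\label{taylor}
\rho(Z+\sigma e)=\rho(Z)+\frac{\Im(e^{i\theta(Z)}\sigma)}{\cos\theta(Z)}+O(|\sigma|^2).
\end{equation}

We need three known results.
\begin{itemize}
\item Continuous CR functions are locally uniform limits of holomorphic polynomials \cite{BT}.
\item If $M$ contains no complex hypersurface through $0$, the continuous CR functions on any given neighborhood of $0$ in $M$ extend holomorphically to a fixed one-sided neighborhood of $0$ \cite{Tr}, \cite{Tu}. The latter thus lies in the polynomial hull of the former.
\item Starlike domains are Runge \cite{E}.
\end{itemize}
We also use the standard interpolation inequalities in the following form. Suppose that a family of functions on a fixed ball or sector is $O(t^a)$, and that all their derivatives are $O(t^{-A})$, with $A$ independent of the order. Then each derivative is $O(t^{a-\ep})$ for every $\ep>0$.

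Let $B_r$ be the ball of radius $r$ about $0$, and let $K_r$ be the polynomial hull of $\overline\Om\cap\overline B_r$.

\begin{lemma}\label{ext}
After changing the signs of $w$ and $w'$ if necessary, the following holds for small $r_0$. The map $f$ extends to a homeomorphism between compact sets containing $K_{r_0}$ and $K'_{r_0}$, on which $f$ and $f^{-1}$ are uniform limits of polynomial maps. It takes the germ of $\overline\Om$ onto that of $\overline{\Om'}$. In case (P), both $\Om$ and $\Om'$ are pseudoconvex, $K_{r_0}\subset\overline\Om$, and $K'_{r_0}\subset\overline{\Om'}$.
\end{lemma}

\begin{proof}
Say $q'\ne0$. A complex hypersurface through $0$ in $M$ or $M'$ would give, by \cite{BT}, an injective holomorphic germ $(\C^n,0)\to(M',0)$. Write it as $(\phi,g)$ in the coordinates (\ref{formal}). The holomorphic terms of the equation give $g=0$, and then $q'\circ\phi=0$. The Jacobian of $\phi$ is not identically zero, so $q'=0$, a contradiction.

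Let $S$ be a small compact neighborhood of $0$ in $M$. Polynomial approximation extends $f$ and $f^{-1}$ to mutually inverse maps between the hulls of $S$ and $f(S)$. The first hull contains one side of $M$ near $0$, say $\Om$. By injectivity its image avoids $M'$, so it lies in one side, say $\Om'$. Invariance of domain, applied to the doubles, shows that the image fills that side near $0$.

In case (P), intersect the pseudoconvex side of $M$ with a small ball $B_r$. This domain is strictly starlike about $\pm ire/2$. Its closure is the intersection of its dilates, which are pseudoconvex and Runge, so it is polynomially convex. Hence this side is $\Om$, and $K_r\subset\overline\Om$. Applying $f$ gives $K'_r=\overline{\Om'}\cap\overline B_r$ for small $r$, so $\Om'$ is pseudoconvex.
\end{proof}

All three hypotheses are now symmetric in $M$ and $M'$. In case (H) we take $\alpha<1$. The extensions are then $\alpha$-H\"older on $\overline\Om$ and $\overline{\Om'}$ near $0$, by the boundary regularity of harmonic functions.

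Translation by a vector $V$ with $\Im V_w\ge|V|/2$ increases $\rho$. Hence for such $V$,
\begin{equation}\label{cone}
K_r+V\subset K_{r+|V|}\qquad(r+|V|\le r_0).
\end{equation}
Let $\Sigma$ be the set of points of $M\cap B_{r_0/4}$ which are not interior to $K_{r_0}$. At the other points of $M\cap B_{r_0/4}$, the map $f$ is holomorphic and injective, hence biholomorphic. By (\ref{cone}),
\begin{equation}\label{Sigma}
x\in\Sigma,\quad \tau\in\mathbb R,\quad x+i\tau e\in K_{r_0/4}\quad\Longrightarrow\quad\tau\ge0.
\end{equation}

\begin{lemma}\label{hopf}
For $0<\ep<1$ and $0<r'\le r_0$ there is $r>0$ such that, if $Y\in K_r$ and $0<t<r$, the closed ball of radius $t^{1+\ep}$ about $f(Y+ite)$ lies in $K'_{r'}$.
\end{lemma}

\begin{proof}
Choose $\vartheta<\pi/2$ with $(1+\ep/2)\vartheta>\pi/2$, and then a small $r_1$. For $Y\in\overline\Om\cap\overline B_{r_1}$ consider
$$\zeta\mapsto f(Y+i\zeta e)-ic\,\zeta^{1+\ep/2}e,\qquad|\arg\zeta|\le\vartheta,\quad|\zeta|\le r_1.$$
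On the straight sides the added vector points into $\Om'$. On the arc the first term stays in a compact subset of $\Om'$. So for small $c>0$ the boundary of this disc lies in $\overline{\Om'}\cap B_{r'/2}$. Thus $f(Y+ite)-ict^{1+\ep/2}e\in K'_{r'/2}$. By polynomial approximation the same holds for $Y\in K_{r_1}$. Now use (\ref{cone}).
\end{proof}

\begin{lemma}\label{disc}
For $0<\ep<1$ there are $r,C>0$ with the following property. Let $x\in M\cap B_r$. Let $G\subset\{w:|w|\le r,\ x+we\in\overline\Om\}$ be compact, with $it\in G$ and $t>0$. Let $\Gamma:G\to B_r$ be continuous, and holomorphic in the interior. If $0<a\le1$ and $\rho\circ\Gamma\ge-a(|w|+t)$ on $\partial G$, then
$$\Gamma(it)+iCa\,t^{1-\ep}e\in K_{r_0/4}.$$
\end{lemma}

\begin{proof}
For small $r$ we have $|t-iw|\ge(|w|+t)/2$ and $|\arg(t-iw)^{1-\ep}|\le(1-\ep/2)\pi/2$ on $G$. So for large $C'$, the map $\Gamma(w)+iC'a(t-iw)^{1-\ep}e$ sends $\partial G$ into $\overline\Om\cap B_{r_0/4}$. Apply the maximum principle.
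\end{proof}

\begin{lemma}\label{twist}
In case (P), let $\gamma$ be a holomorphic map of the unit disc into $\Om$ near $0$, with $\rho\circ\gamma\le t$. Then $|(\theta\circ\gamma)_{\zeta\bar\zeta}(0)|\le Ct^{1/3}$.
\end{lemma}

\begin{proof}
The level sets of $\rho$ are translates of $M$. Hence $F(\zeta,\sigma)=\rho(\gamma(\zeta)+\sigma e)$ satisfies
$$\mathcal L(F):=F_{\zeta\bar\zeta}|F_\sigma|^2+F_{\sigma\bar\sigma}|F_\zeta|^2-2\Re(F_{\zeta\bar\sigma}F_{\bar\zeta}F_\sigma)\le0.$$
By interpolation, $\rho\circ\gamma=O(t^{2/3})$ in $C^2$ near $0$. So $\mathcal L(F)=\mathcal L(F_1)+O(t^{2/3}+|\sigma|^2)$, where $F_1$ is the term of (\ref{taylor}) linear in $\sigma$. Take $\zeta=0$ and $\sigma=\tau e^{-i\theta}$ with $\tau$ real. There
$$\mathcal L(F_1)=\frac{\tau\,(\theta\circ\gamma)_{\zeta\bar\zeta}}{4\cos^3\theta}.$$
The choices $\tau=\pm t^{1/3}$ give the result.
\end{proof}

\section{Comparison of the defining functions}

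We use $f$ to regard functions on $\Om'$ as functions on $\Om$, and conversely. Thus $T=\partial/\partial w$ and $X=\partial/\partial w'$ are both holomorphic vector fields on $\Om$. They commute with $\bar T$ and $\bar X$. The flow of $X$ is $\phi_\sigma(Z)=f^{-1}(f(Z)+\sigma e)$. Put
$$d=\rho\cos\theta,\qquad d'=\rho'\cos\theta',\qquad\beta=Xd+i\,d\,X\theta=e^{-i\theta}X(de^{i\theta}).$$
All estimates are made near $0$, and $\delta>0$ may decrease from line to line. When working at a point $Z$ with $\rho(Z)=t$, we write $O^*(A)$ for a quantity which, for every $\ep>0$, is $O(At^{-\ep})$ for $Z$ in some neighborhood of $0$ depending on $\ep$.

\begin{lemma}\label{three}
In each of the cases (H), (R), (P),
\begin{gather}
\log\rho'/\log\rho\to1\quad\text{as }Z\to0,\label{E}\\
X\bar X\theta=O(\rho^{\delta-2}),\label{T}\\
\Re(e^{-i\theta'}\beta)=O(\rho^\delta).\label{S}
\end{gather}
\end{lemma}

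We first note that (\ref{E}) allows us to differentiate estimates. Let $F$ be a polynomial in smooth functions of $Z$, smooth functions of $f(Z)$, holomorphic functions on $\Om$ of polynomial growth in $1/\rho$, and their conjugates. Apply the Cauchy estimates and interpolation on the $T$-disc of radius $\rho/4$ and on the $X$-disc of radius $\rho'/4$. This gives
\begin{equation}\label{D}
F=O^*(\rho^a)\quad\Longrightarrow\quad TF,\ \bar TF,\ XF,\ \bar XF=O^*(\rho^{a-1}).
\end{equation}
In particular, (\ref{E}) implies $\beta=O^*(1)$.

\begin{proof}[Proof in cases (H) and (R)]
Take $\alpha\le1/3$ in case (H), and put $\alpha=1/3$ in case (R). Let $\ep=\alpha^2/100$. By Lemma \ref{hopf}, $\phi_\sigma(Z)$ is holomorphic and bounded for $|\sigma|<\rho(Z)^{1+\ep}$. In case (H), it is within $C\rho^\alpha$ of $Z$ on the sector $\Im\sigma\ge|\sigma|/2$. The Cauchy estimates and interpolation give
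\begin{equation}\label{X}
|X|\le C\rho^{-1-\ep},\qquad\text{and}\quad|X|\le C\rho^{\alpha/2-1}\ \text{ in case (H)}.
\end{equation}

\emph{Step 1.} Let $x\in\Sigma$, $Z=x+ite$, and $|\sigma|\le\tau:=t^{1+\ep}/2$. Put $Z_1=\phi_{-\sigma}(Z)$ and $t_1=\rho(Z_1)$. We claim that
\begin{align}
t_1&\le Ct^{1-2\ep},\label{c1}\\
t_1&\le t+Ct^{1+\alpha/4}\quad\text{if }\ \Im(e^{i\theta'(Z)}\sigma)\ge t^{\alpha^2/4}|\sigma|.\label{c2}
\end{align}
We may assume $t_1>t$. Put $\tau_1=t_1^{1+\ep}/2$. Lemma \ref{hopf} at $Z_1$ gives $f(Z)-i\tau_1e\in K'_{r'}$, with $r'$ as small as we wish. The same lemma for $f^{-1}$ shows that $K_{r_0}$ contains the ball of radius $\tau_1^{1+\ep}$ about $Z$. Since $x\in\Sigma$, this radius is at most $t$. This proves (\ref{c1}).

For (\ref{c2}), put $x_1=Z_1-it_1e$ and $W=x_1+we$. Let $G=\{w:|w|\le t^{\alpha/2},\ W\in\overline\Om\}$. On $G$ we have $\theta'(W)=\theta'(Z)+O(t^{\alpha^2/2})$, so $\phi_\sigma(W)\in\overline\Om$ by (\ref{taylor}). Define
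$$\Delta=\phi_\sigma(W)-W,\qquad\Gamma(w)=x_1+\Delta.$$
Clearly $\rho\circ\Gamma\ge-C|\Delta|$.

In case (H), $|\Delta|\le Ct^\alpha$. Where $W\in M$, we also have
$$\rho\circ\Gamma\ge\rho(W+\Delta)-C|w||\Delta|\ge-Ct^\alpha|w|.$$
In case (R), put $y=\rho(W)$. Then $\rho\circ\Gamma=\rho(W+\Delta)-y\ge-y$. Also $|\Delta|\le Cty^{-2}$, by the Cauchy estimates if $t\le y^2/2$ and trivially otherwise. So $\rho\circ\Gamma\ge-\min(y,Ct^{1/3})$.

In both cases $\rho\circ\Gamma\ge-Ct^{\alpha/2}|w|$ on $\partial G$. Since $\Gamma(it_1)=x+i(t-t_1)e$, Lemma \ref{disc} and (\ref{Sigma}) give $t_1\le t+Ct^{\alpha/2}t_1^{1-\ep}$. Together with (\ref{c1}), this proves (\ref{c2}).

\emph{Step 2.} The function $U(\zeta)=\rho(\phi_{-\tau\zeta}(Z))$ has bounded derivatives on the unit disc. On the sector $\Im\zeta\le-|\zeta|/2$ it satisfies $0\le U\le Ct^{1-2\ep}$. So all its derivatives at $0$ are $O(t^{1-3\ep})$. Apply (\ref{c2}) at the two points
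$$\zeta=t^{\alpha/8}e^{-i\theta'(Z)}(\pm1+2it^{\alpha^2/4}).$$
Taylor's formula of high order gives $U(\zeta)=t-2\tau\Re(\zeta X\rho)+O(t^{1-3\ep+\alpha/4})$ there. Hence, on the vertical segments above $\Sigma$,
\begin{equation}\label{overS}
X\rho=O(\rho^{-4\ep}),\qquad\Re(e^{-i\theta'}X\rho)=O(\rho^{\alpha^2/5}).
\end{equation}
Near a point of $M\setminus\Sigma$, the function $\rho$ is a smooth real multiple of $\rho'$. So $\Re(e^{-i\theta'}X\rho)=0$ on $M\setminus\Sigma$.

\emph{Step 3.} Choose smoothly bounded simply connected domains $D_z\subset\{w:\rho(z,w)>0\}$, depending smoothly on $z$, which agree with these sets in a fixed disc about $0$. Their Riemann maps are uniformly smooth, so we can straighten the boundary when we reflect.

Let $\Theta'$ be holomorphic in $D_z$, with $\Im\Theta'=\theta'$ on $\partial D_z$. By Privalov's theorem it can be chosen uniformly bounded and $\alpha$-H\"older. In case (R) take $\Theta'=0$. The function $\bar T(e^{-\Theta'}X\rho)=e^{-\Theta'}X\bar T\rho$ vanishes in case (R). In case (H) it is $O(\rho^{\alpha/2-1})$, so its mass on discs of radius $r$ is $O(r^{1+\alpha/2})$. Its Cauchy transform over $D_z$ is therefore uniformly H\"older. Correcting that transform by a holomorphic function, we obtain
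$$e^{-\Theta'}X\rho=h+g,$$
where $h$ is holomorphic, $g$ is uniformly bounded and H\"older, and $\Re g=0$ on $\partial D_z$. We have $|h|\le C\rho^{-3/2}$. By Step 2, $\Re h$ vanishes on $M\setminus\Sigma$ and is $O(\rho^\delta)$ above $\Sigma$.

We use the following consequence of the submean inequality for $\log|h|$. If $h$ is holomorphic for $|w|<r$ and $|h|\le|\Im w|^{-3/2}$, then $|h|\le Cr^{-3/2}$ for $|w|<r/2$.

Consider the vertical strip above a complementary arc of $\Sigma$ in the slice. Reflection across the arc gives $|h|\le C|w-w_0|^{-3/2}$ in the strip, near an endpoint $w_0\in\Sigma$. The angle at $w_0$ is less than $2\pi/3$. By the Phragm\'en--Lindel\"of principle, $\Re h$ is bounded in the strip by its values on the sides and the top. Hence $\Re h$ is bounded near the boundary. Its vertical limits all vanish, so by Fatou's theorem $h$ reflects across the whole boundary near $0$. The fact just quoted now bounds $h$ and $h'$, uniformly in $z$.

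Thus $X\rho=O(1)$ and $\Re(e^{-i\theta'}X\rho)=O(\rho^\delta)$. Integration in $v'$ gives $\rho\le C\rho'$, and (\ref{E}) follows by symmetry. Finally, (\ref{T}) and (\ref{S}) follow using (\ref{X}) in case (H), and $\theta=0$ in case (R).
\end{proof}

\begin{proof}[Proof in case (P)]
Lemmas \ref{ext} and \ref{hopf} give (\ref{E}). Lemma \ref{twist}, applied to $X$-discs, gives (\ref{T}). It remains to prove (\ref{S}).

Let $Z=x+ite$ with $x\in M$. Put $b=t^{1/50}$, $L=b^5$, $W=x+we$, $y=\rho(W)$, and
$$G_j=\{w:|w|\le jL,\ y\ge t^2/j\},\qquad 1\le j\le5.$$
Suppose that $\gamma:G_{j+1}\to\Om$ is holomorphic, with $\rho\circ\gamma=O^*(L)$. By Lemma \ref{twist}, the Laplacian of $\theta\circ\gamma$ on $G_j$ is $O^*(L^{1/3})y^{-2}$. That of $\log y$ is at most $-y^{-2}/2$. By the maximum principle, $\theta\circ\gamma$ differs by $O(b^{5/4})$ from the imaginary part of a function holomorphic inside $G_j$. The same holds for $\Om'$. We will also use that a holomorphic function inside $G_j$, with imaginary part bounded by $A$, has oscillation at most $CA\log(1/t)$ on $G_{j-1}$.

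First apply this to $w\mapsto f(W)$. We get a holomorphic $\Theta'$ with
$$\Im\Theta'=\theta'(W)+O(b^{5/4}),\qquad\Re\Theta'(it)=0.$$
Since $\theta'\to0$ at the origin, $e^{\pm\Theta'}=O^*(1)$ on $G_3$. Put
$$\sigma(w)=t\sqrt b\,(\pm1+ib)\,e^{-\Theta'(w)},\qquad\gamma(w)=\phi_{\sigma(w)}(W).$$
By (\ref{taylor}), $\rho'$ increases along the segment from $f(W)$ to $f(W)+\sigma e$. Hence $\gamma$ maps $G_3$ into $\Om$, with $\rho\circ\gamma=O^*(L)$ and $\gamma-W=O^*(t/y)$.

Next apply the construction to $\gamma$. We get a holomorphic $\Theta$ inside $G_2$ with
$$\Im\Theta=\theta\circ\gamma-\theta(x)+O(b),\qquad\Re\Theta(iL)=0,$$
and $e^{\pm\Theta}=O^*(1)$ on $G_1$. Where $y\ge t/2$, Taylor's formula gives $\Im\Theta=\Im(2i\sigma X\theta)+O^*(b)$. Freezing the derivatives of $\theta$ at $x$ makes $\sigma X\theta$ holomorphic in $w$, and changes it by $O^*(L)$. The oscillation bound, applied in the region $y\ge t/2$, yields
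\begin{equation}\label{lin}
\Theta=2i\sigma X\theta+O^*(b)\qquad\text{on }G_1\cap\{y\ge t\}.
\end{equation}

Consider $\Gamma(w)=\gamma(w)-we^{-\Theta(w)}e$ on $\partial G_1$. Where $y\ge t^{1/2}$, we have $|w|=L$ and $\Gamma=x+O^*(bL)$, by (\ref{lin}). Elsewhere, (\ref{taylor}) at $\gamma(w)$ and at $x$ gives
$$\rho\circ\Gamma\ge-O^*\big(|\Im(e^{i\theta(x)}w)|+b|w|\big)\ge-O^*(y+b|w|).$$
Here either $y=t^2$, or $y\le t^{1/2}\le b|w|$. So Lemma \ref{disc} applies with $a=O^*(b)$. Since $K_{r_0}\subset\overline\Om$, it gives $d(\Gamma(it))\ge-O^*(bt)$.

On the other hand, at $w=it$, formulas (\ref{taylor}), (\ref{D}) and (\ref{lin}) give
$$d(\Gamma)=d(\gamma)-d(Z)e^{-\Re\Theta}+O^*(bt)=2\Re(\sigma\beta)+O^*(bt).$$
Since $\sigma(it)=\pm t\sqrt b\,e^{-i\theta'(Z)}(1+O(b))$, the two signs together give $\Re(e^{-i\theta'}\beta)=O^*(\sqrt b)$.
\end{proof}

These three estimates imply an approximate Cauchy--Riemann equation for the ratio of the defining functions.

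\begin{theorem}\label{CR}
The function $\chi=\log(d/d')$ satisfies, for some $\delta>0$,
$$\frac{\partial\chi}{\partial v'}=\frac{\partial\theta}{\partial u'}+O(\rho'^{\,\delta-1}).$$
\end{theorem}

\begin{proof}
We use (\ref{E}) and (\ref{D}) throughout. The functions $T\theta$ and $X\theta'$ are bounded. By continuity and the Cauchy estimates, $\rho\,T\theta'$ and $\rho'X\theta$ tend to zero at the origin. Put
$$A_1=T-2i(T\theta'),\qquad A_2=\bar X-i(\bar X\theta).$$
Their commutator is multiplication by $-i\bar X(T\theta)+2iT(\bar X\theta')=O^*(\rho^{-1})$.

Since $\bar T(de^{i\theta})=i/2+O(\rho)$, we have $\bar T\beta=O^*(1)$. By (\ref{S}), $\beta=-e^{2i\theta'}\bar\beta+O(\rho^\delta)$. Applying $T$ gives $A_1\beta=O(\rho^{\delta-1})$. Hence $J=A_2\beta$ satisfies $A_1J=O(\rho^{\delta-2})$.

Direct expansion gives $\Im J=d\,X\bar X\theta$, which is $O(\rho^{\delta-1})$ by (\ref{T}). So also $\bar A_1J=O(\rho^{\delta-2})$. For any small $\ep>0$ it follows that, near $0$,
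$$|\partial J/\partial v|\le\ep|J|/\rho+C\rho^{\delta-2}.$$
Integrating downwards from a fixed level of $\rho$, we get $J=O(\rho^{\delta-1})$.

Let $\kappa=\Re(2ie^{-i\theta'}\beta)$. By (\ref{S}) and the bound on $J$, both $A_2\kappa$ and its conjugate $\bar A_2\kappa$ are $O(\rho^{\delta-1})$. We have $\bar A_2d=\beta$ and $Xd'=e^{i\theta'}/2i+O(\rho')$. Thus the real function $m=d-\kappa d'$ satisfies
$$\bar A_2m=\beta-\kappa Xd'-d'\bar A_2\kappa=O(\rho^\delta).$$
Hence $|\partial m/\partial v'|\le\ep|m|/\rho'+C\rho'^{\,\delta}$. Since $m=O^*(\rho')$, integration upwards from $M'$ gives $m=O(\rho'^{\,1+\delta})$.

Therefore $\bar A_2(d/d')=\bar A_2\kappa+\bar A_2(m/d')=O(\rho'^{\,\delta-1})$. As $d'/d=O^*(1)$, we obtain $X\chi+iX\theta=O(\rho'^{\,\delta-1})$. Take imaginary parts.
\end{proof}

\begin{lemma}\label{box}
Let $N\ge1$ and $0<s_k\to0$. Let $\Phi'_k$ be holomorphic maps from the balls $|\zeta|\le s_k^{-1/N}$ in $\C^n$ to $\C^{n+1}$, such that $\sup|\Phi'_k|\to0$ and
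$$|\rho'\circ\Phi'_k-s_k|\le Cs_k(|\zeta|+|\zeta|^N).$$
Near $\zeta=0$ put $\Phi_k=f^{-1}\circ\Phi'_k$, and let $t_k=\rho(\Phi_k(0))$. If the Taylor series of $s_k^{-1}\rho'\circ\Phi'_k$ at $0$ converge, then those of $t_k^{-1}\rho\circ\Phi_k$ have the same limit.
\end{lemma}

\begin{proof}
Drop the index $k$ and put $L=s^{1/(10N)}$. For a small fixed $c>0$ and $0\le y\le L$, the point $\Phi'(\zeta)+(iy+\sigma)e$ lies in $\Om'$ whenever
$$|\zeta|\le c(1+y/s)^{1/N},\qquad|\sigma|\le c(s+y).$$
On these points $f^{-1}$ tends to zero uniformly. Consider
$$I(\zeta)=\int_0^L\frac{\partial\theta}{\partial u'}(\Phi'(\zeta)+iye)\,dy,\qquad|\zeta|\le c/2.$$
By the Cauchy estimates, every $\zeta$-derivative of positive order of the integrand is $o(1)(s+y)^{-1}(1+y/s)^{-1/N}$. So $I-I(0)\to0$ in $C^\infty$.

Where $\rho'$ is comparable to $L$, the gradient of $\chi$ in $\Om'$ is $O(L^{-3})$. The image of $\{|\zeta|\le c\}$ under $\Phi'$ has diameter $O(s^{1/N})=O(L^{10})$. So $\chi(\Phi'(\zeta)+iLe)$ is constant up to $O(L^7)$. Theorem \ref{CR} now gives
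$$d\circ\Phi=c_0\,e^{I(0)-I}\,d'\circ\Phi'+O(c_0s^{1+\delta}),\qquad c_0=e^{\chi(\Phi'(0))}=s^{o(1)}.$$
All derivatives of the error term are $O(1+c_0)$. By interpolation they are $o(c_0s)$. Finally, $\cos\theta\circ\Phi$ and $\cos\theta'\circ\Phi'$ tend to $1$ in $C^\infty$, and $c_0s/t\to1$.
\end{proof}

\section{Equivalence of models}

\begin{theorem}\label{main}
Let $f:(M,p)\to(M',p')$ be a CR homeomorphism between smooth real hypersurfaces in $\C^{n+1}$. Assume that $f$ is bi-H\"older, or that $M$ and $M'$ are rigid, or that $M$ is pseudoconvex. Then $(M,p)$ and $(M',p')$ have the same Catlin multitype, finite or not. Any model of $(M,p)$ is mapped onto any model of $(M',p')$ by a weighted homogeneous polynomial transformation in $\mathcal H$.
\end{theorem}

\begin{proof}
If $q=q'=0$ there is nothing to prove. Otherwise Sections 4 and 5 apply. By symmetry we may assume that the multitype weights $\lambda$ of $M$ and $\mu$ of $M'$ satisfy $\lambda\le\mu$. Normalize $q'$ by Lemma \ref{exist}.

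Choose $0<t_k\to0$, and put $Z_k=it_ke$ and $s_k=\rho'(f(Z_k))$. Let $\psi_k$ parametrize the formal Segre variety of $\{\rho'=s_k\}$ at $f(Z_k)$, and write
$$\rho'\circ\psi_k=s_k-q'_k.$$
The series $q'_k$ has no pluriharmonic terms. Since $f(Z_k)\to0$, we can take the $\psi_k$ convergent, with $q'_k\to q'$. By Lemma \ref{pert} we may assume that each $q'_k$ is $\ell$-normal.

For $0\le\tau\le s_k^{a_\ell}$, let $A_{k,\tau}$ be the diagonal map with entries $\min(s_k^{\mu_j},\tau)$, and put
$$R_{k,\tau}=s_k^{-1}q'_k\circ A_{k,\tau}.$$

\emph{Claim. If $R_{k,\tau_k}\to R$ along a subsequence, then $R$ is a limit of $q$.}

Fix an integer $N>2/a_\ell$. Let $\Phi'_k$ be the Taylor polynomial of degree $N$ of $\psi_k\circ A_{k,\tau_k}$. The terms of degree less than $N$ in $\rho'\circ\Phi'_k$ are those of $s_k(1-R_{k,\tau_k})$. The remainder is $O(\tau_k^N|\zeta|^N)$, its Taylor coefficients are $O(\tau_k^N)$, and $\tau_k^N\le s_k^2$. So Lemma \ref{box} applies, and $t_k^{-1}\rho\circ\Phi_k\to1-R$. Equivalently,
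$$t_k^{-1}\rho\circ(\Phi_k-Z_k)\to-R.$$
Write $\Phi_k-Z_k=(\phi_k,g_k)$ in the coordinates (\ref{formal}). These series tend to zero, by the Cauchy estimates. The holomorphic terms of the last limit give $g_k/t_k\to0$. The remaining terms then give $t_k^{-1}q\circ\phi_k\to R$. The claim is proved.

Let $P_l$ be the part of $q'$ of $\La_l$-degree one. We show by induction that
\begin{equation}\label{ind}
R_{k,s_k^{a_l}}\to P_l,\qquad l=1,\dots,\ell.
\end{equation}
Let $E_k(\tau)$ be the largest modulus of a coefficient of $R_{k,\tau}$ of $\La_l$-degree less than one. This is a continuous function of $\tau$. It suffices to prove that $E_k(s_k^{a_l})\to0$.

Put $\tau_k^0=0$ if $l=1$, and $\tau_k^0=s_k^{a_{l-1}}$ otherwise. Then $E_k(\tau_k^0)\to0$ by the induction hypothesis, since $q'$ has no terms of $\La_l$-degree less than one. Suppose that $E_k(s_k^{a_l})\ge c>0$ along a subsequence. Choose $\tau_k\in[\tau_k^0,s_k^{a_l}]$ with $E_k(\tau_k)=c$. The coefficients of $\La_l$-degree at least one stay bounded. Hence a subsequence of $R_{k,\tau_k}$ converges to a series $R$ of $\La_l$-order less than one.

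This series is $(l-1)$-normal. Indeed, condition (ii) says that certain coefficients vanish, and diagonal maps preserve this. Condition (i) concerns terms of $\mu$-degree one in the first $l-1$ blocks, and our rescaling leaves their coefficients unchanged. The claim and Lemma \ref{limit} now give a contradiction. This proves (\ref{ind}).

Since $q'$ has $\mu$-order at least one, $P_\ell$ contains no variable of weight zero. It is therefore the model polynomial $P'$. It is $\ell$-normal, and by the claim it is a limit of $q$. Lemma \ref{limit} gives $\lambda=\mu$ and $P'\in\overline{\mathcal HP}$.

Now that $\lambda=\mu$, we may exchange $M$ and $M'$ and obtain $P\in\overline{\mathcal HP'}$. The orbits are semialgebraic, and the frontier of a semialgebraic set has smaller dimension than the set. If the two orbits were distinct, each would have smaller dimension than the other. Hence they coincide.
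\end{proof}

Models are rigid and are their own models. So for them no additional hypothesis is needed.

\begin{theorem}
The germs at the origin of two models are CR homeomorphic if and only if they have the same multitype and are equivalent under $\mathcal H$. \qed
\end{theorem}

\section{Two examples}

The first example shows that the superhomogeneity theorem \cite[Theorem 4.1]{Ko} does not extend to our setting. The model
$$v=|z_1|^4+|z_2|^4+|z_1z_4-z_2z_3|^2$$
is rigid and pseudoconvex, of multitype $(4,4,4,4)$. On it, $|z_1|,|z_2|\le|w|^{1/4}$. Let $a(w)$ be holomorphic near $0$ off the nonpositive imaginary axis, with $a=o(|w|^{-1/4})$. Then
$$(z,w)\mapsto(z_1,\ z_2,\ z_3+a(w)z_1,\ z_4+a(w)z_2,\ w)$$
is a CR homeomorphism of the model. For $a=w^{-1/8}$ it is bi-H\"older. It contains terms of weighted degree $1/8<1/4$, so its rescalings diverge. For $a=w^{-1/4}/\log w$ it is not H\"older continuous for any exponent.

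The second example shows that Theorem \ref{main} applies to hypersurfaces which are not biholomorphic. In $\C^4$ consider
\begin{align*}
M:\quad v&=|z_1|^2+|z_2z_3|^2+|wz_2|^2,\\
M':\quad v&=|z_1|^2+|z_2z_3|^2+|(w+z_1^3)z_2|^2.
\end{align*}
Both have multitype $(2,4,4)$ at $0$. On both, $|z_1|^2\le|w|$, so $a=1+z_1^3/w$ is a $\frac12$-H\"older CR function. The map $(z_1,az_2,z_3/a,w)$ is a bi-H\"older CR homeomorphism from $(M',0)$ to $(M,0)$.

The two hypersurfaces are the preimages of the Heisenberg quadric under
$$\pi=(z_1,z_2z_3,wz_2,w),\qquad\pi'=(z_1,z_2z_3,(w+z_1^3)z_2,w).$$
Local automorphisms of the quadric are projective, by the theorem of Poincar\'e and Tanaka. So a biholomorphism $\Phi:(M,0)\to(M',0)$ would satisfy $\pi'\circ\Phi=A\circ\pi$ with $A$ projective. The critical values of $\pi$ lie in two planes. Those of $\pi'$ contain an open piece of the surface $\{(\xi,\eta,0,-\xi^3)\}$. Hence no such $\Phi$ exists.

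\end{document}
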